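\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fh}{\mathfrak h}

\title{Non-uniqueness in the inverse spectral problem\\ for radial Schr\"odinger operators\\ with two angular momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Rundell and Sacks that a radial potential on the unit ball is determined by the Dirichlet spectra belonging to two different angular momenta. For every pair of consecutive momenta and every $M$, we find an open set of real potentials in $L_2(0,1)$, each of which shares both spectra with at least $M$ potentials. The proof rests on Riesz bounds for squares of eigenfunctions that stay uniform when deep reflectionless wells are added to the potential.
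\end{abstract}

\section{Introduction}

This paper is concerned with recovering a real potential $q\in L_2(0,1)$ from the Dirichlet spectra of the differential expressions
$$
-\frac{\mathrm d^2}{\mathrm dx^2}+\frac{\ell(\ell+1)}{x^2}+q(x),\qquad x\in(0,1),
$$
for two values of the angular momentum $\ell\in\{0,1,2,\dots\}$. These expressions are the radial parts of $-\Delta+q(|\cdot|)$ in the unit ball of $\mathbb R^3$. We show that two such spectra need not determine $q$.

For a single $\ell$ the inverse problem is well understood. The spectrum and the norming constants determine the potential, while the spectrum alone leaves an infinite-dimensional family. See J.~P\"oschel and E.~Trubowitz \cite{PT} for $\ell=0$, J.-C.~Guillot and J.~Ralston \cite{GR} for $\ell=1$, and R.~Carlson \cite{Carlson} and F.~Serier \cite{Serier} for general $\ell$. Norming constants cannot be read from the spectrum of the ball, so it is natural to replace them by the eigenvalues for a second angular momentum. C.~Shubin Christ \cite{Shubin} and Carlson and Shubin \cite{CS} studied this problem and showed that two spectra with momenta of different parity leave locally at most finitely many free parameters.

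In 2001, W.~Rundell and P.~Sacks \cite{RS} conjectured that \emph{the spectra for any two distinct angular momenta determine the potential}. They supported this by an analysis of the linearized problem and by numerical reconstructions. The strongest positive results that we know are due to D.~Gobin, B.~Gr\'ebert, B.~Helffer and F.~Nicoleau \cite{GGHN}. They prove uniqueness near $q=0$ for the pairs $(0,1)$, $(1,2)$ and $(0,3)$, and global uniqueness from infinitely many momenta satisfying a M\"untz condition. We know of no earlier counterexample for any pair.

The reason for non-uniqueness is simple. A deep narrow well at a point $s$ creates one low eigenvalue for each of the momenta $L$ and $L+1$, and these two eigenvalues differ by about $2(L+1)/s^2$. If there are $N$ wells, the two spectra do not tell which low eigenvalue of the first operator belongs with which low eigenvalue of the second. Each of the $N!$ matchings leads to its own positions of the wells. The difficulty is to make the infinitely many remaining eigenvalues agree exactly. The classical asymptotic formulae do not help here, since they are not uniform in the depth of the wells.

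Our use of Riesz bases is in the spirit of D.~Puyda \cite{Puyda}, who faced a lack of precise asymptotics for Dirac operators with summable potentials. In that paper the Fourier transform of the spectral measure, restricted to an interval, takes the place of the asymptotics. The eigenfunctions are linked to nonharmonic exponentials, and their Riesz basis property is derived from a theorem of Kadec type, quadratic closeness, completeness and a count of elements. We prove Riesz bounds for the \emph{squares} of the eigenfunctions of two operators at once, using quadratic closeness and an index computation. A linear relation between the squares is studied through the restricted Fourier transforms of two measures carried by the approximate spectra. Our frequencies drift far from the integer multiples of $\pi$, so Ingham's inequality replaces the Kadec theorem. We also use the reflectionless well of Kay and Moses \cite{KM}, the Hardy-type transformations of \cite{GR,RS,Serier}, and the method of eigenvalue gradients \cite{PT}.

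The rest of this section contains the notation and the main results. Section~2 treats small perturbations and selects a background potential. Section~3 is devoted to the direct problem for potentials with deep wells, and Section~4 to the construction of isospectral potentials. Two appendices collect auxiliary estimates.

\subsection{Setting of the problem}

Let $\fQ$ be the real space $L_2(0,1)$, with norm $\|\cdot\|$ and inner product $(\cdot|\cdot)$. For $q\in\fQ$, let $T_\ell(q)$ be the self-adjoint operator in $L_2(0,1)$ associated with the form
$$
\int_0^1\Bigl(|y'|^2+\bigl(\ell(\ell+1)x^{-2}+q\bigr)|y|^2\Bigr)\d x,\qquad y\in H_0^1(0,1).
$$
Its spectrum consists of simple eigenvalues $\lambda_{\ell,1}(q)<\lambda_{\ell,2}(q)<\dots$, which depend continuously on $q$. We write $\varphi_{\ell,n}(q)$ for real normalized eigenfunctions.

An integer $L\ge0$ is fixed from now on, and $\ell\in\{L,L+1\}$. The \emph{spectral data} of $q$ are the pair
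$$
\mathfrak a_q:=\bigl(\sigma(T_L(q)),\ \sigma(T_{L+1}(q))\bigr).
$$
It is convenient to merge the two spectra. Every integer $m\ge L+2$ has a unique representation $m=2n+\ell$ with $n\ge1$ and $\ell\in\{L,L+1\}$. For $N\ge0$ we set
$$
\Lambda_m^N(q):=\lambda_{\ell,N+n}(q),\qquad g_m^N(q):=\varphi_{\ell,N+n}(q)^2-1 .
$$
Thus the superscript is the number of lowest eigenvalues omitted from each spectrum. The space of real square summable sequences $(c_m)_{m\ge L+2}$ is denoted by $\fh$.

\subsection{Main results}

\begin{theorem}\label{Th1}
For all integers $L\ge0$ and $M\ge1$ there is a non-empty open set $\mathcal U\subset\fQ$ with the following property. For every $q\in\mathcal U$, at least $M$ distinct potentials $\widetilde q\in\fQ$ satisfy $\mathfrak a_{\widetilde q}=\mathfrak a_q$.
\end{theorem}

Hence the conjecture of Rundell and Sacks fails for every pair of consecutive momenta, including $(0,1)$. It does not even hold for a dense set of potentials, and some potentials in $C_c^\infty(0,1)$ are not determined within $\fQ$ by their spectral data.

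The proof begins with an alternative.

\begin{theorem}\label{Th2}
At least one of the following statements holds:
\begin{itemize}
\item[(a)] there is a non-empty open set in $\fQ$, every point of which lies on a non-constant curve of potentials with the same spectral data;
\item[(b)] there is a real $q_0\in C_c^\infty(0,1)$ such that $\{1\}\cup\{g_m^0(q_0)\}_{m\ge L+2}$ is a Riesz basis of $\fQ$ and $\lambda_{\ell,n}(q_0)=\pi^2(n+\ell/2)^2+O(1)$.
\end{itemize}
\end{theorem}

In case (a) Theorem~\ref{Th1} is immediate. In case (b) we add wells to $q_0$. Fix $N\ge2$ and put
$$
\eta:=\frac1{10(N+1)},\qquad s_j^\circ:=\frac j{N+1},\qquad
S:=\{s\in\mathbb R^N:\ |s_j-s_j^\circ|\le\eta\ \text{ for all }j\}.
$$
Take $\chi\in C_c^\infty(-\eta,\eta)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\eta/2,\eta/2]$. For $\kappa\ge1$ and $s\in S$ define
\begin{gather*}
\tau(x):=\chi(x)\tanh\kappa x+(1-\chi(x))\sgn x,\qquad \tau_j(x):=\tau(x-s_j),\\
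Q:=-2\kappa\sum_{j=1}^N\tau_j',\qquad q_{\kappa,s}:=q_0+Q,\qquad w_j:=\kappa^{1/2}(1-\tau_j^2).
\end{gather*}
Up to exponentially small terms, $Q$ is the sum of the wells $-2\kappa^2\sech^2\kappa(x-s_j)$.

\begin{theorem}\label{Th3}
Let $q_0$ be as in (b). There are $\kappa_0$ and $C$ such that for all $\kappa\ge\kappa_0$, $s\in S$ and $z=(c_0,c,\gamma)\in\mathbb R\oplus\fh\oplus\mathbb R^N$,
$$
C^{-1}\|z\|\le\Bigl\|c_0+\sum_{m}c_m\,g_m^N(q_{\kappa,s})+\sum_{j=1}^N\gamma_jw_j\Bigr\|\le C\|z\| .
$$
\end{theorem}

With this estimate, a small correction of $q_{\kappa,s}$ fixes all eigenvalues except the $N$ lowest ones of each operator. The remaining $2N$ equations are then solved in $N!$ different ways.

\begin{remark}
The potentials obtained in case (b) are far apart in $\fQ$, so there is no conflict with the local results of \cite{GGHN}. We make no claim about pairs of momenta that differ by two or more, nor about uniqueness within the class of smooth potentials.
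\end{remark}

\section{Preliminary results}

\subsection{Small perturbations}

The following condition records what is needed for perturbation estimates that do not depend on $\kappa$.

\begin{definition}
Let $N\ge0$ and $\kappa,C_0\ge1$. The operator $T_\ell(q)$, with eigenvalues $\lambda_i$ and normalized eigenfunctions $\varphi_i$, satisfies \emph{condition $(R)$} if for all $n,n'\ge1$ and $1\le j\le N$,
\begin{align*}
\|\varphi_{N+n}\|_\infty&\le C_0, & |\lambda_{N+n}-\lambda_{N+n'}|&\ge|n^2-n'^2|/C_0,\\
\|\varphi_j\|_\infty&\le C_0\kappa^{1/2}, & \lambda_{N+n}-\lambda_j&\ge(\kappa^2+n^2)/C_0 .
\end{align*}
\end{definition}

For $q,p\in\fQ$ we define the remainder $r_m(p)$ by
\begin{equation}\label{rem}
\Lambda_m^N(q+p)=\Lambda_m^N(q)+(p|1)+(p|g_m^N(q))+r_m(p).
\end{equation}

\begin{lemma}\label{Pert}
Let $T_L(q)$ and $T_{L+1}(q)$ satisfy $(R)$. There are $\varepsilon_0>0$ and $C$, depending only on $L$, $N$ and $C_0$, such that for $\|p\|,\|p'\|\le\varepsilon_0$,
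\begin{gather*}
|\Lambda_m^N(q+p)-\Lambda_m^N(q)|\le C\|p\|,\qquad
\|g_m^N(q+p)-g_m^N(q)\|_\infty\le C\|p\|/m,\\
|r_m(p)-r_m(p')|\le C(\|p\|+\|p'\|)\,\|p-p'\|/m .
\end{gather*}
\end{lemma}

\begin{proof}
Let $m=2n+\ell$, and let $\Gamma$ be the circle $|z-\lambda_{N+n}|=n/(2C_0)$. For $z\in\Gamma$, the eigenfunction expansion of $R(z):=(T_\ell(q)-z)^{-1}$ gives
$$
\|R(z)\|_{L_2\to L_\infty}^2\le\sup_x\sum_i\frac{\varphi_i(x)^2}{|\lambda_i-z|^2}
\le\frac C{n^2}+\frac{C\kappa}{(\kappa^2+n^2)^2}\le\frac C{n^2}.
$$
Hence $\|pR(z)\|_{L_2\to L_2}\le C\|p\|/n\le1/2$ if $\varepsilon_0$ is small. The resolvent of $T_\ell(q+p)$ therefore exists on $\Gamma$. It differs from $R(z)$ by $-R(I+pR)^{-1}pR$, whose norm from $L_2$ to $L_\infty$ is at most $C\|p\|/n^2$.

By continuity along the segment $q+tp$, the circle $\Gamma$ encloses exactly one eigenvalue of $T_\ell(q+p)$, namely $\Lambda_m^N(q+p)$. Integration over $\Gamma$ shows that the corresponding spectral projectors differ by at most $C\|p\|/n$ in the norm from $L_2$ to $L_\infty$. Applying them to $\varphi_{N+n}$ and normalizing, we get the bound for $g_m^N$. The other two bounds follow by integration along segments, since the gradient of a simple eigenvalue with respect to the potential is the square of the normalized eigenfunction \cite{Kato,PT}.
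\end{proof}

\subsection{The background potential. Proof of Theorem~\ref{Th2}}

Let $u_\ell(x):=\sqrt{\pi x/2}\,J_{\ell+1/2}(x)$. We use the following classical facts \cite{Watson}. The functions $u_\ell$ and $u_\ell'$ are bounded on $\mathbb R$, and $\int_0^xu_\ell^2=x/2+O(1)$ for $x>0$. The $n$-th positive zero of $u_\ell$ is $\pi(n+\ell/2)+O(1/n)$. In every horizontal strip, away from the origin,
\begin{equation}\label{Bess}
u_\ell(x)=\sin(x-\pi\ell/2)+O(|x|^{-1}),\qquad u_\ell'(x)=\cos(x-\pi\ell/2)+O(|x|^{-1}).
\end{equation}
Appendix~\ref{AppA} introduces bounded operators $B_\ell$ such that
\begin{equation}\label{Bl}
1-2u_\ell(kx)^2=B_\ell[\cos 2k\,\cdot\,](x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th2}]
By the facts just listed, $T_\ell(0)$ satisfies $(R)$ with $N=0$, and
$$
g_m^0(0)=-B_\ell[\cos \pi m\,\cdot\,]+O(1/m)
$$
uniformly on $(0,1)$. Define $A(q):\fQ\to\mathbb R\oplus\fh$ by
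$$
A(q)p:=\bigl((p|1),\ ((p|g_m^0(q)))_m\bigr).
$$
The adjoint of $A(0)$ differs from the operator of Lemma~\ref{Index} by a Hilbert--Schmidt operator. Thus $A(0)$ is Fredholm of index zero.

By Lemma~\ref{Pert}, condition $(R)$ persists, with a larger $C_0$, in a small open ball $\mathcal B\subset\fQ$ centred at zero. The same lemma shows that $A(q)$ is norm continuous on $\mathcal B$ and that $A(q)-A(0)$ is Hilbert--Schmidt. It also shows that
$$
\Psi(q):=\bigl((q|1),\ (\Lambda_m^0(q)-\Lambda_m^0(0)-(q|1))_m\bigr)
$$
is a $C^1$ mapping of $\mathcal B$ into $\mathbb R\oplus\fh$ with derivative $A(q)$.

Let $d$ be the minimum of $\dim\ker A(q)$ over $\mathcal B$. It is attained on an open set $\mathcal U$. If $d=0$, choose $q_0\in\mathcal U\cap C_c^\infty(0,1)$. Then $A(q_0)$ is injective and has index zero, so it is invertible. Together with the first bound of Lemma~\ref{Pert}, this gives (b).

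Suppose that $d\ge1$ and $q\in\mathcal U$. Let $\Pi$ be the orthogonal projector onto the range of $A(q)$. Near $q$, the level set of $\Pi\Psi$ through $q$ is a connected $C^1$ manifold of dimension $d$. Its tangent space at a point $q'$ is $\ker\Pi A(q')$. This space contains $\ker A(q')$, whose dimension is at least $d$, so the two spaces coincide. Hence $\Psi$ is constant on the manifold, and (a) holds.
\end{proof}

\section{Direct spectral problem}

In this section and the next, $q_0$ is as in (b), $N\ge2$ is fixed, and $\kappa$ is large. Constants may depend on $L$, $N$ and $q_0$, but not on $\kappa$, $s$, $m$ or the spectral parameter. The symbol $o(1)$ refers to $\kappa\to\infty$ and is uniform in $s\in S$.

Choose $\rho\in(0,\eta]$ such that $q_0=0$ on $(0,\rho]$, and set
$$
W_\ell(x):=\ell(\ell+1)x^{-2}+q_0(x).
$$
The difference $\tau(x)-\tanh\kappa x$ and its first two derivatives are $O(\e^{-c\kappa})$ for some $c>0$. We allow $c$ to decrease from line to line. The functions $\tau_j'$ and $w_j$ are supported in the pairwise disjoint intervals $I_j:=[s_j^\circ-2\eta,s_j^\circ+2\eta]$. Moreover, $|\tau|\le1$, the total variation of $\tau$ is bounded, and $\int(1-\tau^2)\le C/\kappa$.

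\subsection{The upper part of the spectrum}

We introduce
\begin{equation}\label{f}
f(x,k):=\e^{\i kx}\prod_{j=1}^N\frac{k+\i\kappa\tau_j(x)}{k-\i\kappa},\qquad
\theta(k):=k-2N\arctan\frac k\kappa .
\end{equation}
To the left of all wells $f=\e^{\i kx}$. To the right of all wells $f=(-1)^N\e^{\i\theta(k)}\e^{\i k(x-1)}$. Neither expression involves $s$, and this is the reason for using reflectionless wells.

For $\kappa\ge4N$ we have $1/2\le\theta'\le1$ on $\mathbb R$. Define $\omega_m$ by $\theta(\omega_m)=\pi m/2$. Then, for $m\ge0$,
\begin{equation}\label{omega}
\omega_{m+1}-\omega_m\ge\frac\pi2,\qquad 0\le\omega_m-\frac{\pi m}2\le N\pi,
\end{equation}
and $\omega_m\to\pi m/2$ as $\kappa\to\infty$ for each fixed $m$. For $m=2n+\ell$ put
$$
E_m(x):=\begin{cases}B_\ell[\cos2\omega_m\,\cdot\,](x),&0<x<\rho,\\
(-1)^m\Re f(x,\omega_m)^2,&\rho\le x<1,\end{cases}
\qquad \nu_m:=\frac{\kappa^{3/2}}{\omega_m^2+\kappa^2}.
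$$
Note that $\sum_m\nu_m^2\le C$ and $|f(x,\omega_m)|^2=1-\nu_m\sum_jw_j(x)$.

\begin{proposition}\label{Upper}
For large $\kappa$ the following statements hold:
\begin{itemize}
\item[(i)] $T_L(q_{\kappa,s})$ and $T_{L+1}(q_{\kappa,s})$ satisfy $(R)$ with $C_0$ independent of $\kappa$ and $s$;
\item[(ii)] for each fixed $m$, $\Lambda_m^N(q_{\kappa,s})=\Lambda_m^0(q_0)+o(1)$ and $\|g_m^N(q_{\kappa,s})-g_m^0(q_0)\|=o(1)$;
\item[(iii)] $|\Lambda_m^N(q_{\kappa,s})-\Lambda_m^N(q_{\kappa,s'})|\le C/m$ for all $s,s'\in S$;
\item[(iv)] $\bigl\|g_m^N(q_{\kappa,s})+E_m+\nu_m\sum_jw_j\bigr\|_\infty\le C/m$.
\end{itemize}
\end{proposition}

The proof needs two lemmas. Let $y(x,k)$ be the solution of
$$
-y''+(W_\ell+Q)y=k^2y
$$
that equals $u_\ell(kx)$ on $(0,\rho]$. Let $y_0$ be the corresponding solution for $Q=0$.

\begin{lemma}\label{Sol}
Fix $K\ge1$. For large $\kappa$, $|k|\ge1$, $|\Im k|\le K$ and $x\in[\rho,1]$,
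\begin{equation}\label{yas}
y(x,k)=\frac1{2\i}\Bigl(\e^{-\i\pi\ell/2}f(x,k)-\e^{\i\pi\ell/2}f(x,-k)\Bigr)+O(|k|^{-1}),
\end{equation}
with a constant depending on $K$. For real $k\ge1$, the values of $y(1,k)$ corresponding to any two points of $S$ differ by $O(k^{-2})$. Finally, if $k$ is fixed, $\kappa\to\infty$ and $s\to s^*$, then
$$
y(x,k)\to(-1)^{\#\{j\,:\,s_j^*<x\}}\,y_0(x,k),\qquad x\notin\{s_1^*,\dots,s_N^*\}.
$$
\end{lemma}

\begin{proof}
Write $f_\pm:=f(\cdot,\pm k)$ and $W:=W_\ell$. We have $|k\pm\i\kappa|\asymp|k|+\kappa$, so $f_\pm$ are bounded. For $F=\e^{\i kx}(k+\i\kappa\tau)$, differentiation gives
$$
-F''-2\kappa\tau'F-k^2F=-\i\kappa\e^{\i kx}(\tau''+2\kappa\tau\tau').
$$
The last bracket vanishes for $\tau=\tanh\kappa x$. Since the intervals $I_j$ are disjoint, it follows that
$$
e_\pm:=-f_\pm''+(Q-k^2)f_\pm=O(\e^{-c\kappa}|k|^{-1}).
$$
In the same way,
$$
\frac{f_+'f_--f_+f_-'}{2\i k}=1+\sum_j\frac{\kappa\bigl(\tau_j'-\kappa(1-\tau_j^2)\bigr)}{k^2+\kappa^2}=1+O(\e^{-c\kappa}|k|^{-2}).
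$$
Set $\alpha:=(y'f_--yf_-')/(2\i k)$ and $\beta:=(yf_+'-y'f_+)/(2\i k)$. Then
\begin{equation}\label{system}
\begin{gathered}
y=(\alpha f_++\beta f_-)\bigl(1+O(\e^{-c\kappa}|k|^{-2})\bigr),\\
\alpha'=\frac{(Wf_-+e_-)y}{2\i k},\qquad \beta'=-\frac{(Wf_++e_+)y}{2\i k}.
\end{gathered}
\end{equation}
The values $\alpha(\rho)$ and $\beta(\rho)$ do not depend on $\kappa$ or $s$. By \eqref{Bess}, they equal $\e^{-\i\pi\ell/2}/(2\i)$ and $-\e^{\i\pi\ell/2}/(2\i)$ up to $O(|k|^{-1})$. Gronwall's inequality shows that $\alpha$ and $\beta$ vary by $O(|k|^{-1})$ on $[\rho,1]$. This proves \eqref{yas}.

Now let $k\ge1$ be real. The functions $(\e^{\mp\i kx}f_\pm)^2$ have uniformly bounded variation, and $1-f_+f_-=\kappa^2(k^2+\kappa^2)^{-1}\sum_j(1-\tau_j^2)$. Hence, for every fixed $h\in C^1[\rho,1]$,
\begin{equation}\label{osc}
\int_\rho^1hf_\pm^2\d x=O(k^{-1}),\qquad \int_\rho^1h\,(f_+f_--1)\d x=O(k^{-1}).
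\end{equation}
Integrating \eqref{system} and using \eqref{osc} with $h=W$, we obtain
$$
\alpha(1)=\alpha(\rho)\Bigl(1+\frac{\overline W}{2\i k}\Bigr)+O(k^{-2}),\qquad
\beta(1)=\beta(\rho)\Bigl(1-\frac{\overline W}{2\i k}\Bigr)+O(k^{-2}),
$$
where $\overline W:=\int_\rho^1W$. The numbers $f_\pm(1)$ do not depend on $s$, so the second claim follows.

For the last claim, note that $f_\pm$ tends boundedly to $\e^{\pm\i kx}$ times the sign in the statement, for $x\ne s_j^*$. Up to terms tending to zero, the coefficients of the linear system for $(\alpha,\beta)$ are quadratic in $f_\pm$. They therefore converge boundedly almost everywhere to the coefficients for $Q=0$, and the solutions $(\alpha,\beta)$ converge uniformly.
\end{proof}

Let $v_j$ be the function $\chi(x-s_j)\sech\kappa(x-s_j)$, normalized in $L_2$. The functions $v_j$ have disjoint supports. Since $\sech\kappa x$ solves $-v''-2\kappa^2\sech^2(\kappa x)v=-\kappa^2v$, we have
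\begin{equation}\label{quasi}
(T_\ell(q_{\kappa,s})+\kappa^2)v_j=W_\ell v_j+O(\e^{-c\kappa}),\qquad
v_j^2=\tfrac12\kappa^{1/2}w_j+O(\e^{-c\kappa}).
\end{equation}

\begin{lemma}\label{Count}
For large $\kappa$,
$$
\lambda_{\ell,N}(q_{\kappa,s})\le-\kappa^2+C,\qquad \lambda_{\ell,N+1}(q_{\kappa,s})\ge-1-\|q_0\|_\infty .
$$
\end{lemma}

\begin{proof}
The first bound follows from \eqref{quasi} and the min-max principle. For the second, we decouple the operator by Neumann conditions at the points $s_j\pm\eta$.

On $(s_j-\eta,s_j+\eta)$, the function $\tau_j$ is a Neumann eigenfunction for the potential $\tau_j''/\tau_j$, with eigenvalue zero and with exactly one zero. So zero is the second eigenvalue of that problem. On this interval $|Q-\tau_j''/\tau_j|\le1$, because the difference vanishes for $|x-s_j|\le\eta/2$ and is exponentially small elsewhere. Also $W_\ell\ge-\|q_0\|_\infty$. Thus each of these $N$ intervals contributes at most one eigenvalue below $-1-\|q_0\|_\infty$, and the other intervals contribute none.
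\end{proof}

\begin{proof}[Proof of Proposition~\ref{Upper}]
The function $Y(x,\lambda):=k^{-\ell-1}y(x,k)$ is entire in $\lambda=k^2$. The zeros of $Y(1,\cdot)$ are simple and are the eigenvalues of $T_\ell(q_{\kappa,s})$.

Apply Lemma~\ref{Sol} on a circle $|k|=K$, together with the maximum principle and Cauchy's formula. We find that $Y$ is bounded on $[0,1]\times\{|\lambda|\le K^2\}$ uniformly in $\kappa$ and $s$, and that the convergence in that lemma holds for $Y$ locally uniformly in $\lambda\in\mathbb C$. Every sequence in $S$ has a convergent subsequence. Hence Hurwitz's theorem and Lemma~\ref{Count} give
$$
\lambda_{\ell,N+n}(q_{\kappa,s})=\lambda_{\ell,n}(q_0)+o(1)
$$
for each fixed $n$. The corresponding normalized eigenfunctions are uniformly bounded, and their squares converge in $L_2$ by dominated convergence. This proves (ii).

For large real $k$, formula \eqref{yas} and Cauchy's estimate for the derivative give
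\begin{align*}
(-1)^Ny(1,k)&=\sin(\theta(k)-\pi\ell/2)+O(k^{-1}),\\
(-1)^N\partial_ky(1,k)&=\theta'(k)\cos(\theta(k)-\pi\ell/2)+O(k^{-1}).
\end{align*}
Fix a large $n_0$, independent of $\kappa$ and $s$. These formulae show that the zeros of $y(1,\cdot)$ greater than $\omega_{2n_0+\ell+1}$ are
\begin{equation}\label{kn}
k_n=\omega_{2n+\ell}+O(1/n),\qquad n>n_0,
\end{equation}
one for each $n$, and that $|\partial_ky(1,k)|\ge1/4$ near them. Since $\omega_{2n_0+\ell+1}\to\pi(2n_0+\ell+1)/2$, statement (ii) and the asymptotics in (b) show that exactly $N+n_0$ eigenvalues lie below $\omega_{2n_0+\ell+1}^2$. Therefore $k_n^2=\lambda_{\ell,N+n}(q_{\kappa,s})$.

By the second claim of Lemma~\ref{Sol}, a change of $s$ changes $k_n$ by $O(n^{-2})$. This gives (iii) for $n>n_0$. For $n\le n_0$ it follows from (ii).

For real $k$ we have $f(x,-k)=\overline{f(x,k)}$. By \eqref{yas},
$$
2y^2=|f|^2-(-1)^\ell\Re f^2+O(k^{-1})\qquad\text{on }[\rho,1],
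$$
while $y=u_\ell(kx)$ on $(0,\rho]$. Using \eqref{osc}, we get $2\|y\|^2=1+O(k^{-1})$. The functions $f(x,k)$ and $u_\ell(kx)$ are uniformly Lipschitz in $k$, so (iv) follows for $n>n_0$ from \eqref{Bl} and \eqref{kn}. For $n\le n_0$ all terms in (iv) are bounded.

It remains to check $(R)$. We have just shown that $\varphi_{\ell,N+n}$ is uniformly bounded. The bounds on differences of eigenvalues follow from (ii), \eqref{omega}, \eqref{kn} and Lemma~\ref{Count}. For $j\le N$, the eigenfunction $\varphi=\varphi_{\ell,j}$ satisfies $\|\varphi'\|^2\le\|q_{\kappa,s}\|_\infty\le C\kappa^2$. Hence $\|\varphi\|_\infty^2\le2\|\varphi\|\,\|\varphi'\|\le C\kappa$.
\end{proof}

From now on $\varepsilon_0$ denotes the constant of Lemma~\ref{Pert} for the potentials $q_{\kappa,s}$. By (i), it does not depend on $\kappa$ or $s$.

\subsection{The lowest eigenvalues}

\begin{proposition}\label{Lower}
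Uniformly for $\|p\|\le\varepsilon_0$, the numbers $\lambda_{\ell,i}(q_{\kappa,s}+p)+\kappa^2$, $i=1,\dots,N$, differ by $o(1)$ from the non-decreasing rearrangement of
$$
W_\ell(s_j)+\tfrac12\kappa^{1/2}(p|w_j),\qquad j=1,\dots,N.
$$
\end{proposition}

\begin{proof}
We use the argument of Temple and Kato \cite{Kato49}. Let $T:=T_\ell(q_{\kappa,s}+p)$ and $t_j:=(Tv_j|v_j)$. By \eqref{quasi},
$$
t_j=-\kappa^2+W_\ell(s_j)+\tfrac12\kappa^{1/2}(p|w_j)+o(1),\qquad
\|(T-t_j)v_j\|^2\le\|(T+\kappa^2)v_j\|^2\le C\kappa .
$$
Renumber the $v_j$ so that $t_1\le\dots\le t_N$. The min-max principle gives $\lambda_i(T)\le t_i$.

By Lemmas~\ref{Pert} and~\ref{Count}, $\lambda_{N+1}(T)\ge-b$ for some constant $b$. For large $\kappa$ we have $t_j+b\le-\kappa^2/2$. Let $t:=t_i-C_1/\kappa$, where $C_1$ is a large constant, and let $v=\sum_{j\ge i}a_jv_j\ne0$. Since the supports are disjoint,
$$
\bigl((T-t)v\,\big|\,(T+b)v\bigr)=\sum_{j\ge i}|a_j|^2\Bigl(\|(T-t_j)v_j\|^2+(t_j-t)(t_j+b)\Bigr)<0 .
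$$
By the spectral theorem, $T$ has at least $N-i+1$ eigenvalues in $(t,-b)$. It has at most $N$ eigenvalues below $-b$, so $\lambda_i(T)>t_i-C_1/\kappa$.
\end{proof}

\subsection{Riesz bounds. Proof of Theorem~\ref{Th3}}

We first treat the system in which the singularity at the origin is absent.

\begin{lemma}\label{Model}
For large $\kappa$ and all $d\in\fh$, $\gamma\in\mathbb R^N$,
$$
C^{-1}(\|d\|+|\gamma|)\le\Bigl\|\sum_md_m\Re f(\cdot,\omega_m)^2+\sum_j\gamma_jw_j\Bigr\|\le C(\|d\|+|\gamma|).
$$
\end{lemma}

\begin{proof}
The function $f(x,\omega_m)^2$ is $\e^{2\i\omega_mx}$ times a polynomial in $\tau_1,\dots,\tau_N$ of bounded degree with bounded coefficients. The upper bound therefore follows from \eqref{omega} and Theorem~\ref{Ingham}.

For the lower bound we may assume that $d$ is finitely supported. Denote the norm in the middle by $\delta$. Put $d_{-m}:=d_m$ and note that $\omega_{-m}=-\omega_m$. With sums over both signs of $m$, define on $\mathbb R$
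$$
G:=\frac12\sum d_mf(\cdot,\omega_m)^2,\quad
G_0:=\frac12\sum d_m\e^{2\i\omega_mx},\quad
Z:=\frac12\sum\frac{d_m\e^{2\i\omega_mx}}{(\omega_m-\i\kappa)^{2N}} .
$$
On $(-\rho,\rho)$ we have $G=G_0$, which is an even function. On $(1-\rho,1+\rho)$ we have $f(x,\omega_m)^2=(-1)^m\e^{2\i\omega_m(x-1)}$, so $G$ is even about the point $1$ there. Consequently,
\begin{equation}\label{ext}
\Bigl\|G+\sum_j\gamma_jw_j\Bigr\|_{L_2(-\rho,1+\rho)}\le2\delta .
\end{equation}

Let $D:=(2\i)^{-1}\mathrm d/\mathrm dx$, so that $G_0=(D-\i\kappa)^{2N}Z$. Let $U_j:=(s_j^\circ-8\eta,s_j^\circ+8\eta)$, with the left end of $U_1$ moved to $-\rho$ and the right end of $U_N$ moved to $1+\rho$. On $U_j$ we have $\tau_i=1$ for $i<j$ and $\tau_i=-1$ for $i>j$. By \eqref{f}, it follows that $G=\mathcal L_jP_jZ$ on $U_j$, where
$$
\mathcal L_j:=D^2+2\i\kappa\tau_jD-\kappa^2\tau_j^2,\qquad P_j:=(D+\i\kappa)^{2j-2}(D-\i\kappa)^{2N-2j}.
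$$
Choose $\chi_j\in C_c^\infty(U_j)$, independent of $\kappa$ and $s$, such that $0\le\chi_j\le1$, $\chi_j=1$ on $I_j$, and the sets $\{\chi_j=1\}$ cover $[-\rho/2,1+\rho/2]$.

Theorem~\ref{Ingham} gives $\|D^iZ\|_{L_2(-1,2)}\le C\kappa^{i-2N}\|d\|$ for $0\le i\le2N$. Both $\mathcal L_jP_j$ and $(D-\i\kappa)^{2N}$ have the form $\sum_{i\le2N}a_i(x)\kappa^{2N-i}D^i$ with bounded $a_i$. Their commutators with $\chi_j$ therefore map $Z$ to functions of norm at most $C\|d\|/\kappa$.

We apply Lemma~\ref{Well} to $z:=P_j(\chi_jZ)$. By Plancherel's theorem, $(D-\i\kappa)^2z$ and $(D-\i\kappa)^{2N}(\chi_jZ)$ have the same norm in $L_2(\mathbb R)$. Together with \eqref{ext}, this gives
$$
\|\chi_jG_0\|_{L_2(\mathbb R)}+|\gamma_j|\le C\delta+C\|d\|/\kappa .
$$
We sum over $j$ and use that $G_0$ is even:
$$
\|G_0\|_{L_2(-1-\rho/2,\,1+\rho/2)}+|\gamma|\le C\delta+C\|d\|/\kappa .
$$
The frequencies $2\omega_m$ have gaps at least $\pi$, and the interval is longer than $2$. By Theorem~\ref{Ingham}, the first term on the left is at least $\|d\|/C$. For large $\kappa$ the last term on the right is absorbed.
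\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
Write $g_m:=g_m^N(q_{\kappa,s})$. The upper bound follows from Proposition~\ref{Upper}(iv), the boundedness of $B_\ell$, Theorem~\ref{Ingham} and Lemma~\ref{Model}.

Suppose that the lower bound fails. Then, along some sequence $\kappa\to\infty$, there are points $s\in S$ and unit vectors $(c_0,c,\gamma)$ such that
\begin{equation}\label{small}
c_0+\sum_mc_mg_m+\sum_j\gamma_jw_j\to0\qquad\text{in }L_2(0,1).
\end{equation}
We may assume that $(c_0,c)$ converges weakly to some $(c_0^*,c^*)$.

\emph{Step 1: the weak limit is zero.} Let $h\in C_c^\infty(0,1)$. Proposition~\ref{Upper}(iv), together with \eqref{Bess} and \eqref{osc}, gives $|(h|g_m)|\le C_h/m$ uniformly in $\kappa$. By Proposition~\ref{Upper}(ii), the sequence $((h|g_m))_m$ then converges in the norm of $\fh$ to $((h|g_m^0(q_0)))_m$. Also $(h|w_j)\to0$. Pairing \eqref{small} with $h$ and passing to the limit, we find that $c_0^*+\sum_mc_m^*g_m^0(q_0)=0$. By (b), $c_0^*=0$ and $c^*=0$.

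Since $c$ is bounded and tends to zero coordinatewise,
\begin{equation}\label{tail}
\sum_m|c_m|/m\to0 .
\end{equation}
Put $\widetilde\gamma_j:=\gamma_j-\sum_mc_m\nu_m$. Proposition~\ref{Upper}(iv) turns \eqref{small} into
\begin{equation}\label{small2}
\sum_mc_mE_m-\sum_j\widetilde\gamma_jw_j\to0\qquad\text{in }L_2(0,1).
\end{equation}

\emph{Step 2: the endpoints.} For $\ell\in\{L,L+1\}$ consider the cosine transforms
$$
h_\ell(x):=\sum_{m\equiv\ell\ (\mathrm{mod}\ 2)}c_m\cos2\omega_mx,\qquad x\in(0,\rho).
$$
They are bounded in $L_2(0,\rho)$. Integration by parts against smooth functions and \eqref{tail} show that they tend to zero weakly.

On $(1-\rho,1)$ we have $E_m(x)=\cos2\omega_m(1-x)$. Restricting \eqref{small2} to $(1-\rho,1)$ and to $(0,\rho)$, we obtain
$$
h_L+h_{L+1}\to0,\qquad B_Lh_L+B_{L+1}h_{L+1}\to0\qquad\text{in }L_2(0,\rho).
$$
Therefore $(B_L-B_{L+1})h_L\to0$. The operator $B_L-B_{L+1}$ is Fredholm on $L_2(0,\rho)$ by Lemma~\ref{Hardy}. Since $h_L\to0$ weakly, it follows that $h_L\to0$ in norm. The same then holds for $h_{L+1}$.

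\emph{Step 3: the interior.} On $(0,\rho)$,
$$
\sum_m(-1)^mc_m\Re f(\cdot,\omega_m)^2=(-1)^L(h_L-h_{L+1})\to0 .
$$
Hence \eqref{small2} remains true if $E_m$ is replaced by $(-1)^m\Re f(\cdot,\omega_m)^2$ on the whole of $(0,1)$. Lemma~\ref{Model} gives $\|c\|\to0$ and $\widetilde\gamma\to0$. Since $\sum\nu_m^2\le C$, we also get $\gamma\to0$. Together with $c_0\to0$, this contradicts the normalization.
\end{proof}

\section{Inverse spectral problem}

\subsection{Prescribing the upper part of the spectra}

We show that the positions and the depths of the wells can be varied while all the eigenvalues $\Lambda_m^N$ stay fixed.

\begin{proposition}\label{Fix}
Fix $b>0$ and $s^*\in S$. For all sufficiently large $\kappa$ the following holds. For every $q^*=q_{\kappa,s^*}+p^*$ with $\|p^*\|\le b\kappa^{-1/2}$ there is a continuous mapping
$$
S\times[-b,b]^N\ni(s,\beta)\mapsto p=p(s,\beta)\in\fQ
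$$
such that $\|p\|\le\varepsilon_0$ and
$$
\Lambda_m^N(q_{\kappa,s}+p)=\Lambda_m^N(q^*)\quad(m\ge L+2),\qquad
\tfrac12\kappa^{1/2}(p|w_j)=\beta_j\quad(1\le j\le N).
$$
\end{proposition}

\begin{proof}
Define $A_s:\fQ\to\mathbb R\oplus\fh\oplus\mathbb R^N$ by
$$
A_sp:=\Bigl((p|1),\ \bigl((p|g_m^N(q_{\kappa,s}))\bigr)_m,\ \bigl((p|w_j)\bigr)_j\Bigr).
$$
By Theorem~\ref{Th3}, $G_s:=A_s^*(A_sA_s^*)^{-1}$ is a right inverse of $A_s$ with $\|G_s\|\le C$. For fixed $\kappa$, Lemma~\ref{Pert} shows that $A_s$, and hence $G_s$, is norm continuous in $s$.

Let $r_m(p)$ be the remainder \eqref{rem} at $q=q_{\kappa,s}$. Set $r(p):=(0,(r_m(p))_m,0)$ and
$$
t(s,\beta):=\Bigl((p^*|1),\ \bigl(\Lambda_m^N(q^*)-\Lambda_m^N(q_{\kappa,s})-(p^*|1)\bigr)_m,\ 2\kappa^{-1/2}\beta\Bigr).
$$
By \eqref{rem}, every solution of
\begin{equation}\label{fixed}
p=G_s\bigl(t(s,\beta)-r(p)\bigr)
\end{equation}
satisfies the required equations.

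We claim that $\|t(s,\beta)\|=o(1)$. Indeed, by \eqref{rem}, Lemma~\ref{Pert} and Theorem~\ref{Th3}, the sequence $\Lambda_m^N(q^*)-\Lambda_m^N(q_{\kappa,s^*})-(p^*|1)$ has norm at most $C\|p^*\|$ in $\fh$. The sequence $\Lambda_m^N(q_{\kappa,s^*})-\Lambda_m^N(q_{\kappa,s})$ tends to zero in $\fh$ by Proposition~\ref{Upper}(ii) and (iii). The other components are $O(\kappa^{-1/2})$.

By Lemma~\ref{Pert}, there is $\varepsilon\in(0,\varepsilon_0]$, independent of $\kappa$, such that $G_sr$ has Lipschitz constant at most $1/2$ on the ball $\|p\|\le\varepsilon$. Since $r(0)=0$, the right-hand side of \eqref{fixed} is a contraction of this ball for large $\kappa$. For fixed $p$ it is continuous in $(s,\beta)$, because the coordinates of $r(p)$ and of $t(s,\beta)-t(s^*,\beta)$ are continuous and are dominated by $C/m$. Hence the fixed point is continuous in $(s,\beta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th1}}

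\begin{proof}
By Theorem~\ref{Th2} we may assume (b). Choose $N\ge2$ with $N!\ge M$. We have $W_{L+1}(x)-W_L(x)=2(L+1)x^{-2}$, so we can use the parameters
$$
\xi_j:=\beta_j+W_L(s_j),\qquad \zeta_j:=\beta_j+W_{L+1}(s_j)
$$
in place of $(s,\beta)$. The inverse change is
\begin{equation}\label{pos}
s_j=\Bigl(\frac{2(L+1)}{\zeta_j-\xi_j}\Bigr)^{1/2},\qquad \beta_j=\xi_j-W_L(s_j).
\end{equation}
Put $Y_j:=2(L+1)/(s_j^\circ)^2$, so that $Y_1>\dots>Y_N$. For a permutation $\sigma$ of $\{1,\dots,N\}$ consider the cube
$$
\mathcal C_\sigma:=\bigl\{(\xi,\zeta):\ |\xi_j-\sigma(j)\delta|\le\delta/8,\ \ |\zeta_j-Y_j|\le\delta/8\ \text{ for all }j\bigr\}.
$$
We fix $\delta>0$ so small that $Y_j-Y_{j+1}>\delta$ for all $j<N$ and that \eqref{pos} gives $s\in S$ on every $\mathcal C_\sigma$. The parameters $\beta$ are bounded on these cubes.

Let $(s^*,\beta^*)$ correspond to the centre of $\mathcal C_{\mathrm{id}}$, and define the open ball
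$$
\mathcal U:=\Bigl\{q_{\kappa,s^*}+2\kappa^{-1/2}\sum_j\frac{\beta_j^*w_j}{\|w_j\|^2}+u:\ \ u\in\fQ,\ \|u\|<\kappa^{-1}\Bigr\}.
$$
Since $\|w_j\|^2\to4/3$, Proposition~\ref{Fix} applies to every $q^*\in\mathcal U$, with $b$ independent of $\kappa$. By Proposition~\ref{Lower}, uniformly for $q^*\in\mathcal U$,
\begin{equation}\label{target}
\lambda_{L,i}(q^*)+\kappa^2=i\delta+o(1),\qquad \lambda_{L+1,N+1-j}(q^*)+\kappa^2=Y_j+o(1),
\end{equation}
where $1\le i,j\le N$.

Fix $q^*\in\mathcal U$ and $\sigma$. For $q\in\fQ$ set
$$
F_\sigma(q):=\Bigl(\bigl(\lambda_{L,\sigma(j)}(q)+\kappa^2\bigr)_{j=1}^N,\ \bigl(\lambda_{L+1,N+1-j}(q)+\kappa^2\bigr)_{j=1}^N\Bigr).
$$
For $z=(\xi,\zeta)\in\mathcal C_\sigma$ let $q(z):=q_{\kappa,s}+p(s,\beta)$, with $(s,\beta)$ given by \eqref{pos}. On $\mathcal C_\sigma$, the number $\xi_j$ is the $\sigma(j)$-th smallest of the $\xi$'s, and $\zeta_j$ is the $(N+1-j)$-th smallest of the $\zeta$'s. Proposition~\ref{Lower} therefore gives $F_\sigma(q(z))=z+o(1)$ uniformly on $\mathcal C_\sigma$. By \eqref{target}, $F_\sigma(q^*)$ is within $o(1)$ of the centre of $\mathcal C_\sigma$.

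Hence for large $\kappa$, independently of $q^*$, the continuous mapping
$$
z\mapsto z-F_\sigma(q(z))+F_\sigma(q^*)
$$
sends $\mathcal C_\sigma$ into itself. By Brouwer's theorem it has a fixed point $z_\sigma$. For each of the two momenta, the $N$ lowest eigenvalues of $q^\sigma:=q(z_\sigma)$ equal those of $q^*$. All the other eigenvalues agree by Proposition~\ref{Fix}. Thus $\mathfrak a_{q^\sigma}=\mathfrak a_{q^*}$.

Finally, let $\sigma(j)\ne\sigma'(j)$ for some $j$. The values of $\zeta_j-\xi_j$ at $z_\sigma$ and $z_{\sigma'}$ differ by at least $\delta/2$. By \eqref{pos}, the positions of the $j$-th well then differ by at least a positive constant independent of $\kappa$. Consequently,
$$
\|q^\sigma-q^{\sigma'}\|\ge c\kappa^{3/2}-2\varepsilon_0>0
$$
for large $\kappa$. So the $N!$ potentials $q^\sigma$ are distinct.
\end{proof}

\appendix

\section{Operators of Hardy type}\label{AppA}

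The operators below go back to \cite{GR,RS}; see also \cite{Serier}. Fredholm properties of the problem with two spectra were studied in \cite{Shubin,CS,GGHN}. We prove what we need, including the value of the index.

For $j\ge1$ and $a>0$ define on $L_2(0,a)$
$$
(K_jh)(x):=2j\int_0^1t^{2j-1}h(tx)\d t=2jx^{-2j}\int_0^xu^{2j-1}h(u)\d u .
$$
These operators are bounded by Minkowski's inequality. They commute, and $K_j1=1$. Put
$$
B_0:=I,\qquad B_\ell:=(2K_\ell-I)\cdots(2K_1-I).
$$
The recurrences $u_{j-1}'=ju_{j-1}/x-u_j$ and $u_j'=u_{j-1}-ju_j/x$ give
$$
\bigl(x^{2j}(u_j^2+u_{j-1}^2)\bigr)'=4jx^{2j-1}u_{j-1}^2 .
$$
Hence $u_j^2=(2K_j-I)u_{j-1}^2$. Since $K_j$ commutes with dilations and $1-2u_0(kx)^2=\cos2kx$, we obtain \eqref{Bl}.

\begin{lemma}\label{Hardy}
The operators $I-K_j$ and $I-2K_j$ are Fredholm of index one on $L_2(0,a)$. Consequently, $B_L$ has index $L$, and $B_L-B_{L+1}=2B_L(I-K_{L+1})$ is Fredholm.
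\end{lemma}

\begin{proof}
Let $c\in\{1,2\}$ and $t:=2j(c-1)\ge0$. If $h-cK_jh=g$, then $v:=K_jh$ satisfies
$$
xv'-tv=2jg,\qquad h=g+cv .
$$
Conversely, let $v\in L_2$ solve this differential equation and put $h:=g+cv$. Then $v-K_jh$ is a multiple of $x^{-2j}$ and lies in $L_2$, so it vanishes.

The homogeneous solutions are the multiples of $x^t$. A particular solution is $-2jx^t\int_x^au^{-t-1}g(u)\d u$, which lies in $L_2$ by Hardy's inequality. Thus $I-cK_j$ is surjective and has a one-dimensional kernel.
\end{proof}

\begin{lemma}\label{Index}
The operator
$$
\mathbb R\oplus\fh\ni(c_0,c)\mapsto c_0-\sum_{m=2n+\ell}c_mB_\ell[\cos\pi m\,\cdot\,]\in\fQ
$$
is Fredholm of index zero.
\end{lemma}

\begin{proof}
Let $(Jh)(x):=(-1)^Lh(1-x)$ and $K:=K_{L+1}$. Then $J\cos\pi mx=(-1)^{m-L}\cos\pi mx$. Consider
$$
V:=\tfrac12B_L(I+J)+\tfrac12B_{L+1}(I-J)=B_L\,(I-K+KJ)\,J .
$$
For $m=2n+\ell$ it maps $\cos\pi mx$ to $B_\ell[\cos\pi m\,\cdot\,]$.

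The kernel of $K$ is bounded outside $(0,1/2)^2$, and $J$ interchanges the two halves of $(0,1)$. Hence $KJK$ is compact. It follows that $I+tKJ$ is Fredholm for every real $t$, with inverse $I-tKJ$ modulo compact operators. By homotopy its index is zero. Moreover, $I-K+KJ$ equals $(I+KJ)(I-K)$ modulo compact operators. By Lemma~\ref{Hardy}, $V$ has index $L+1$.

The closed span of the functions $\cos\pi mx$ with $m\ge L+2$ has codimension $L+2$. The restriction of $V$ to this span therefore has index $-1$. The extra variable $c_0$ raises the index to zero.
\end{proof}

\section{Nonharmonic exponentials and a single well}

We use the following classical result \cite{Ingham}.

\begin{theorem}[Ingham]\label{Ingham}
Let real numbers $\mu_m$ satisfy $|\mu_m-\mu_{m'}|\ge\pi$ for $m\ne m'$. For every bounded interval $\Delta$,
$$
\int_\Delta\Bigl|\sum a_m\e^{\i\mu_mx}\Bigr|^2\d x\le C\sum|a_m|^2 .
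$$
If $|\Delta|>2$, the reverse inequality holds with another positive constant. Both constants depend only on $|\Delta|$.
\end{theorem}

The last lemma concerns the operator $\mathcal L_j$ from the proof of Lemma~\ref{Model}.

\begin{lemma}\label{Well}
For large $\kappa$, all $z\in C_c^\infty(\mathbb R)$ and all $\gamma\in\mathbb C$,
$$
\|(D-\i\kappa)^2z\|_{L_2(\mathbb R)}+|\gamma|\le C\,\|\mathcal L_jz+\gamma w_j\|_{L_2(\mathbb R)} .
$$
\end{lemma}

\begin{proof}
We pass to the variable $t=\kappa(x-s_j)$. Exponentially small changes in the coefficients and in $w_j$ can be absorbed, so it suffices to prove that
\begin{equation}\label{apriori}
\|z\|_{H^2(\mathbb R)}+|\gamma|\le C\|F+\gamma\sech^2t\|_{L_2(\mathbb R)},
\end{equation}
where $F:=z''-4(\tanh t)z'+4(\tanh^2t)z$. The substitution $z=v\cosh^2t$ gives
$$
v''+2v\sech^2t=F\sech^2t .
$$
The homogeneous equation has the solutions $\psi_1=\tanh t$ and $\psi_2=t\tanh t-1$, whose Wronskian is one.

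Since $v$ has compact support, $\int F\psi_2\sech^2t\d t=0$. On the other hand, $\int\psi_2\sech^4t\d t=-1$. Pairing $F+\gamma\sech^2t$ with $\psi_2\sech^2t$, we see that $|\gamma|$ is bounded by the right-hand side of \eqref{apriori}. The same is then true of $\|F\|_{L_2}$.

We have $|\psi_1(t)\psi_2(u)-\psi_2(t)\psi_1(u)|\le|t-u|+2$. Variation of constants from $+\infty$ gives, for $t\ge0$,
$$
|z(t)|\le4\int_t^\infty(u-t+2)\,\e^{-2(u-t)}|F(u)|\d u .
$$
The symmetric bound holds for $t\le0$. Young's inequality yields $\|z\|_{L_2}\le C\|F\|_{L_2}$. The equation for $z$ and the inequality $\|z'\|^2\le\|z\|\,\|z''\|$ then give $\|z\|_{H^2}\le C\|F\|_{L_2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{PT} J.~P\"oschel and E.~Trubowitz, \textit{Inverse spectral theory}, Academic Press, 1987.

\bibitem{GR} J.-C.~Guillot and J.~V.~Ralston, \textit{Inverse spectral theory for a singular Sturm--Liouville operator on $[0,1]$}, J. Differential Equations \textbf{76} (1988), 353--373.

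\bibitem{Carlson} R.~Carlson, \textit{A Borg--Levinson theorem for Bessel operators}, Pacific J. Math. \textbf{177} (1997), 1--26.

\bibitem{Serier} F.~Serier, \textit{The inverse spectral problem for radial Schr\"odinger operators on $[0,1]$}, J. Differential Equations \textbf{235} (2007), 101--126.

\bibitem{Shubin} C.~Shubin Christ, \textit{An inverse problem for the Schr\"odinger equation with a radial potential}, J. Differential Equations \textbf{103} (1993), 247--259.

\bibitem{CS} R.~Carlson and C.~Shubin, \textit{Spectral rigidity for radial Schr\"odinger operators}, J. Differential Equations \textbf{113} (1994), 338--354.

\bibitem{RS} W.~Rundell and P.~E.~Sacks, \textit{Reconstruction of a radially symmetric potential from two spectral sequences}, J. Math. Anal. Appl. \textbf{264} (2001), 354--381.

\bibitem{GGHN} D.~Gobin, B.~Gr\'ebert, B.~Helffer and F.~Nicoleau, \textit{On uniqueness of radial potentials for given Dirichlet spectra with distinct angular momenta}, preprint, 2026.

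\bibitem{Puyda} D.~V.~Puyda, \textit{Inverse spectral problems for Dirac operators with summable matrix-valued potentials}, Integr. Equ. Oper. Theory \textbf{74} (2012), 417--450.

\bibitem{KM} I.~Kay and H.~E.~Moses, \textit{Reflectionless transmission through dielectrics and scattering potentials}, J. Appl. Phys. \textbf{27} (1956), 1503--1508.

\bibitem{Kato} T.~Kato, \textit{Perturbation theory for linear operators}, 2nd edition, Springer, 1976.

\bibitem{Watson} G.~N.~Watson, \textit{A treatise on the theory of Bessel functions}, 2nd edition, Cambridge University Press, 1944.

\bibitem{Kato49} T.~Kato, \textit{On the upper and lower bounds of eigenvalues}, J. Phys. Soc. Japan \textbf{4} (1949), 334--339.

\bibitem{Ingham} A.~E.~Ingham, \textit{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. \textbf{41} (1936), 367--379.

\end{thebibliography}
\end{document}
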